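\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{result}{Result}

\title{Einstein Rings and Inclined Lensing\\ in General Relativistic Galaxy Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equatorial time delays of the Balasin-Grumiller galaxy model are known to be far too large. This failure has been attributed to rigid rotation, leaving open whether differential rotation, or another orientation of the lens, could let frame-dragging replace dark matter. We derive an exact mass formula for the Einstein ring of a stationary, axisymmetric, asymptotically flat lens seen face-on, with no weak-field or thin-lens approximation. Under the null energy condition outside the ring, it makes the usual Einstein-radius mass a sharp lower bound on the total mass, whatever the dragging and whatever singularities the ring encloses. For a regular galaxy, it gives a non-perturbative bound on the part of the lensing mass that is not matter. We then prove that an asymptotically flat model whose dust extends to infinity in all directions with positive density forms no face-on Einstein ring around its singularities, for any rotation law. This includes the Balasin-Grumiller model for all values of its parameters. For that model we also obtain the first-order deflection and time delay in closed form at every inclination.
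\end{abstract}

{\small\textbf{\textit{Keywords---}} Gravitational Lensing, Einstein Rings, Galaxy Models, Frame-Dragging.}

\section{Introduction}
Rotation curves and gravitational lensing both indicate that galaxies contain more mass than we see. The standard explanation is Dark Matter (DM). Since both inferences rely on weak-field approximations, and linear gravitomagnetic corrections are negligible \cite{Ciotti}, several authors have asked whether the nonlinear regime of General Relativity (GR) could account for part of the discrepancy \cite{CT,BG,ACGR}.

The best studied proposal is the rigidly rotating dust solution of Balasin and Grumiller (BG) \cite{BG}, whose velocity profile has been fitted to Gaia data \cite{Crosta}. It belongs to the $(\eta,H)$ class of stationary, axisymmetric dust solutions, which also allows differential rotation \cite{Winicour,ACGR}. Galoppo, Cacciatori, Gorini and Mazza \cite{GCGM} tested BG through lensing in its equatorial plane. They expressed the bending angle as an integral, evaluated it to first order in the rotation speed, and found numerically time delays much longer than the observed ones. They ascribed the discrepancy to rigid rotation, and left open face-on and tilted lenses, differential rotation and matter with pressure.

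Later work has led to opposing views. Costa et al.\ \cite{CNFS} traced the dragging of BG to singular rods on the axis. Costa and Nat\'ario \cite{CN} argued, from the symmetry and the magnitude of the gravitomagnetic force, that it cannot produce the observed Einstein rings, and confirmed this numerically for an edge-on BG lens. On the other side, Re and Galoppo \cite{RG} and Ruggiero and Astesiano \cite{RA} found perturbatively that dragging acts on light as an additional effective mass. The effect of conical asymptotics on equatorial rays was studied in \cite{FSC}. The face-on case is not decided by the symmetry of the force: there, any ray which returns to the axis generates a perfect ring, and dragging does focus light.

In this paper, we treat the face-on case exactly, for general matter. Our main result is the identity
\begin{equation}
M=\frac14\int_\gamma\vartheta\,dW+\int_{\text{outside }\gamma}\rho_L\,N\,dV .
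\label{intro}
\end{equation}
Here $M$ is the total mass, $N$ is the lapse, $W$ is the Weyl radius, $\gamma$ is a ray of the ring, and $\vartheta$ is its angle with the curves of constant $W$. The density $\rho_L$ is explicit, and is non-negative under the null energy condition. To our knowledge, \eqref{intro} is new. It may be viewed as a weighted form of the Gauss-Bonnet method of Gibbons and Werner \cite{GW}, and its derivation is in the spirit of the mass formulae of Brill \cite{Brill} and of Bray, Kazaras, Khuri and Stern \cite{BKKS}. To exclude rings of arbitrary shape in the dust models, we combine it with an adaptation of the fastest-ray argument of Penrose, Sorkin and Woolgar \cite{PSW}.

Section \ref{sec:math} contains the local identity behind \eqref{intro}, and section \ref{sec:models} describes the galaxy models. In section \ref{sec:ring}, we prove \eqref{intro} and deduce the mass bounds and the absence of rings. Section \ref{sec:tilt} extends the first-order results of \cite{GCGM} to every inclination, and section \ref{sec:conc} discusses what remains open. Appendix \ref{appA} gives the field equations, Appendix \ref{appB} deals with strongly bent rays, and Appendix \ref{appC} checks \eqref{intro} against the Schwarzschild lens.

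\section{\label{sec:math}Mathematical Background}
We set $G=c=1$ and consider the metric of a stationary, axisymmetric system without meridional currents,
\begin{equation}
ds^2=-N^2dt^2+X^2(d\phi-\chi\,dt)^2+e^{\mu}(dr^2+dz^2).
\label{metric}
\end{equation}
All functions depend on the point $x=(r,z)$ of the half-plane $r\ge0$. We write $\nabla$ and $d\sigma$ for the \emph{flat} gradient and arc length of this half-plane, and define
\begin{equation}
\nu=\ln N,\qquad W=NX,\qquad Y=X/N,\qquad n=e^{\mu/2}/N .
\end{equation}
We make three assumptions.
\begin{itemize}
\item[(H1)] Outside a compact set, which we call the \emph{core}, $\nu$, $\ln(X/r)$, $\chi$ and $\mu$ are smooth functions of $(r^2,z)$. The core may be empty, or may contain singularities, horizons or closed timelike curves.
\item[(H2)] For some $\delta>0$, as $|x|\to\infty$,
\begin{equation}
\nu+\frac{M}{|x|},\quad \mu-\frac{2M}{|x|},\quad \frac Wr-1\ =\ O(|x|^{-1-\delta}),\qquad \chi=O(|x|^{-2-\delta}),
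\end{equation}
and these estimates may be differentiated twice. Thus, $M$ is the ADM mass.
\item[(H3)] $\nabla W\neq0$ outside the core.
\end{itemize}
The last assumption holds in weak fields. It is automatic for dust or vacuum in Weyl coordinates, where $W=r$.

\subsection{Face-on light rays}
A photon which meets the axis has zero angular momentum. By \eqref{metric}, its meridional momentum and its energy obey $p_r^2+p_z^2=n^2E^2$. Its path in the half-plane is therefore a geodesic of the optical metric $n^2d\sigma^2$, along which $dt=n\,d\sigma$. If we write the tangent as $(\sin\theta,\cos\theta)$ and the normal as $\mathbf m=(\cos\theta,-\sin\theta)$, the geodesic equation is
\begin{equation}
d\theta/d\sigma=\mathbf m\cdot\nabla\ln n .
\label{ray}
\end{equation}
By (H3), we can set $\nabla W=|\nabla W|(\cos\beta,-\sin\beta)$. Then $\hat{\mathbf e}=(\sin\beta,\cos\beta)$ is tangent to the level curves of $W$, and the ray crosses them at the angle $\vartheta=\theta-\beta$. Hence,
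\begin{equation}
dW=|\nabla W|\sin\vartheta\,d\sigma .
\label{dW}
\end{equation}

A \emph{ring ray} is a geodesic $\gamma$ which joins two points $S$ and $O$ of the axis, with $z_S<z_O$, and otherwise lies in $r>0$. By axial symmetry, an observer at $O$ sees a source at $S$ as an Einstein ring. We denote by $\mathcal E$ the closure of the unbounded component of the complement of $\gamma$, and say that $\gamma$ \emph{encloses the core} if $\mathcal E$ does not meet the core. We follow $\vartheta$ continuously from its value in $(0,\pi)$ at $S$, and call $\gamma$ \emph{direct} if it has no self-intersections and $|\vartheta|\le\pi$ along it. For galaxy lenses, $|\vartheta|$ is of the order of $10^{-5}$.

\subsection{The lensing density}
Let $e_0=N^{-1}(\partial_t+\chi\partial_\phi)$ and $e_3=X^{-1}\partial_\phi$. Let $e=e^{-\mu/2}\hat{\mathbf e}$, and let $e_\perp$ be the unit vector along $\nabla W$. Subscripts $e$ and $\perp$ denote derivatives along these two vectors. With the null vector $k=e_0+e$, we define the \emph{lensing density}
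\begin{equation}
\rho_L:=T(k,k)+\frac{\nu_e^2}{4\pi}+\frac{Y^2\chi_\perp^2}{16\pi}.
\label{rhoL}
\end{equation}
It is non-negative wherever the null energy condition holds. We now show that it is a divergence.

The Ricci components that we need are (see Appendix \ref{appA})
\begin{align}
\mathrm{Ric}(e_0,e_0)&=\frac{e^{-\mu}}{W}\nabla\cdot(W\nabla\nu)-\frac{Y^2}{2}\left(\chi_e^2+\chi_\perp^2\right),\label{R00}\\
\mathrm{Ric}(e,e)&=K-\frac{N_{;ee}}{N}-\frac{X_{;ee}}{X}+\frac{Y^2}{2}\chi_e^2,\label{Ree}
\end{align}
and $\mathrm{Ric}(e_0,e)=0$. Here the semicolon and $K=-\frac12e^{-\mu}\nabla^2\mu$ are the covariant derivative and the Gaussian curvature of $e^\mu d\sigma^2$. Since $W_e=0$, we have $X_e/X=-\nu_e$, and
\begin{equation}
\frac{N_{;ee}}{N}+\frac{X_{;ee}}{X}=\frac{W_{;ee}}{W}+2\nu_e^2,\qquad
e^{\mu}W_{;ee}=\hat e^A\hat e^BW_{,AB}+\frac12\nabla W\cdot\nabla\mu .
\end{equation}
We add \eqref{R00} and \eqref{Ree}, and use the Einstein equation $\mathrm{Ric}(k,k)=8\pi T(k,k)$ together with $\ln n=\mu/2-\nu$, to get
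\begin{equation}
8\pi We^{\mu}\rho_L=-\nabla\cdot(W\nabla\ln n)-\hat e^A\hat e^BW_{,AB}.
\end{equation}
The definition of $\beta$ gives
\begin{equation}
\hat e^A\hat e^BW_{,AB}=-|\nabla W|\,\hat{\mathbf e}\cdot\nabla\beta=W_{,z}\beta_{,r}-W_{,r}\beta_{,z}=\partial_z(W\beta_{,r})-\partial_r(W\beta_{,z}).
\end{equation}
In terms of the proper volume $dV=2\pi Xe^\mu dr\,dz$, we thus have
\begin{equation}
\rho_L\,N\,dV=-\frac14\nabla\cdot(W\mathbf U)\,dr\,dz,\qquad \mathbf U:=\nabla\ln n+(-\beta_{,z},\beta_{,r}).
\label{div}
\end{equation}
Moreover, by \eqref{ray}, the flux of $\mathbf U$ across a light ray is exactly the rate at which the ray turns,
\begin{equation}
\mathbf m\cdot\mathbf U=\frac{d\theta}{d\sigma}-\frac{d\beta}{d\sigma}=\frac{d\vartheta}{d\sigma}.
\label{flux}
\end{equation}

\section{\label{sec:models}Galaxy Models}
The $(\eta,H)$ models \cite{Winicour,ACGR} have $T_{\mu\nu}=\rho u_\mu u_\nu$, with $u\propto\partial_t+\Omega\partial_\phi$, and
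\begin{equation}
g_{tt}=\frac{(H-\eta\Omega)^2-r^2\Omega^2}{H},\qquad g_{t\phi}=\eta+\frac{r^2-\eta^2}{H}\,\Omega,\qquad g_{\phi\phi}=\frac{\eta^2-r^2}{H}.
\end{equation}
The negative function $H(\eta)$ is arbitrary, and fixes the rotation law through $d\Omega=dH/2\eta$. We need only two properties of these solutions: they are of the form \eqref{metric} with $W=r$, and the dust moves on geodesics. We call a model \emph{space-filling} if it satisfies (H1) and (H2), with $\rho\ge0$ outside the core and $\rho>0$ for all sufficiently large $|x|$.

\subsection{The ZAMO velocity and the total mass}
The vector $e_0$ is the four-velocity of the Zero Angular Momentum Observers (ZAMO). Let $v$ be the velocity of the dust relative to them, so that $u\propto e_0+ve_3$. Since $X=r/N$, the vertical geodesic equation $u^au^b\partial_zg_{ab}=0$ reads
\begin{equation}
(1+v^2)\,\nu_{,z}+vY\chi_{,z}=0,\qquad\text{whence}\qquad|\nu_{,z}|\le\tfrac12Y|\chi_{,z}| .
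\end{equation}
In a space-filling model, we can let $x\to\infty$ along $r=z$. By (H2), the left-hand side of the inequality is $|M|/(\sqrt2\,|x|^2)+O(|x|^{-2-\delta})$, while the right-hand side is $O(|x|^{-2-\delta})$. Therefore, for every rotation law,
\begin{equation}
M=0 .
\label{massless}
\end{equation}
This was known for rigid rotation \cite{Bonnor,BJK1} and for a special non-rigid flow \cite{BJK2}. In the rigid case, the mass of the dust is cancelled by a negative contribution of the singularities.

\subsection{\label{sec:BG}Balasin-Grumiller Galaxy}
BG has $H=-1$ and $\Omega=0$. As in \cite{GCGM}, we synchronise the clocks at infinity by subtracting from $\eta$ its asymptotic value, which does not alter the spatial paths of light. We then have
\begin{align}
ds^2&=-(dt-\tilde\eta\,d\phi)^2+r^2d\phi^2+e^\mu(dr^2+dz^2),\label{BGmetric}\\
\tilde\eta&=\frac{V_0}{2}\sum_\pm\left(\sqrt{(z\pm r_0)^2+r^2}-\sqrt{(z\pm R)^2+r^2}\right),
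\end{align}
with $V_0>0$, $0<r_0<R$, and
\begin{equation}
\mu_{,r}=\frac{\tilde\eta_{,z}^2-\tilde\eta_{,r}^2}{2r},\qquad \mu_{,z}=-\frac{\tilde\eta_{,r}\tilde\eta_{,z}}{r},\qquad 8\pi\rho=\frac{|\nabla\tilde\eta|^2}{r^2e^{\mu}}.
\label{BGmu}
\end{equation}
Two integrations by parts confirm that $\tilde\eta$ is a superposition of dipoles on the axis \cite{BG},
\begin{equation}
\tilde\eta=\frac12\int_{-R}^{R}\frac{a(z')\,r^2\,dz'}{[r^2+(z-z')^2]^{3/2}},\qquad a(z)=-V_0\left[R-\max(|z|,r_0)\right].
\label{dipoles}
\end{equation}
With $v=\tilde\eta/r$, we have $N^2=(1-v^2)^{-1}$ and $\chi=-N^2\tilde\eta/r^2$. Thus, (H1) holds if the core is the segment $|z|\le R$ of the axis together with the set $|v|\ge1$. At large distances,
\begin{equation}
\tilde\eta\simeq-\frac{p\,r^2}{|x|^3},\qquad 8\pi\rho\simeq\frac{p^2(r^2+4z^2)}{|x|^8}>0,\qquad p:=\frac{V_0}{2}(R^2-r_0^2),
\label{far}
\end{equation}
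while $\chi=O(|x|^{-3})$ and $\nu,\mu=O(|x|^{-4})$. Hence, BG is space-filling. We have fixed the additive constant in $\mu$ at infinity. Another choice, such as the conical one of \cite{FSC}, leaves \eqref{ray} unchanged.

Finally, we check that any light ray which goes from the half-axis $z<-R$ to the half-axis $z>R$ contains a ring ray enclosing the core. Let $\gamma$ be a portion of it between two consecutive points of the axis, one on each half-axis. Its meridional motion is reversible and obeys $e^\mu(\dot r^2+\dot z^2)=E^2(1-v^2)$. If it reached $|v|=1$, it would stop and retrace its path, so $|v|<1$ on $\gamma$. Now, $v$ vanishes on both half-axes and at infinity, and satisfies $v_{,rr}+v_{,r}/r+v_{,zz}=v/r^2$. The maximum principle then gives $|v|<1$ throughout $\mathcal E$, as required.

\section{\label{sec:ring}Einstein Rings of a Face-on Lens}
\subsection{The exact mass formula}
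Let $\gamma$ be a ring ray without self-intersections which encloses the core. We integrate \eqref{div} over $\mathcal E$, cut off by a large semicircle. The axis does not contribute, since $W=0$ there. By (H2), the radial component of $\mathbf U$ on the semicircle is $-2M/|x|^2+O(|x|^{-2-\delta})$, so that the flux of $W\mathbf U$ through it tends to $-4M$. On $\gamma$, the outward normal is $-\mathbf m$, and by \eqref{flux} the flux is
\begin{equation}
-\int_\gamma W\,d\vartheta=\int_\gamma\vartheta\,dW ,
\end{equation}
because $W$ vanishes at $S$ and $O$. We obtain
\begin{equation}
\boxed{\;M=M_\gamma+\int_{\mathcal E}\rho_L\,N\,dV,\qquad M_\gamma:=\frac14\int_\gamma\vartheta\,dW=\frac14\int_\gamma\vartheta\sin\vartheta\,|\nabla W|\,d\sigma\;}
\label{main}
\end{equation}
The \emph{ring mass} $M_\gamma$ does not depend on the meridional coordinates, since $W^2=g_{t\phi}^2-g_{tt}g_{\phi\phi}$ is determined by the Killing vectors.

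To compare it with the usual estimate, let $b$ be the maximum of $W$ on $\gamma$. A point where it is attained splits $\gamma$ into two legs. We define $D_{SL}$ and $D_{LO}$ as the integrals of $|\nabla W|d\sigma$ over them. For $W=r$, these are the lengths of the legs in Weyl coordinates, and in a weak field they reduce to the source-lens and lens-observer distances. On the first leg, \eqref{dW} and the Cauchy-Schwarz inequality give
\begin{equation}
b^2=\left(\int\sin\vartheta\,|\nabla W|\,d\sigma\right)^2\le D_{SL}\int\sin^2\vartheta\,|\nabla W|\,d\sigma ,
\end{equation}
and likewise on the second. Since $\sin^2\vartheta\le\vartheta\sin\vartheta$ for $|\vartheta|\le\pi$, we have proved the following.

\begin{result}\label{res1}
Assume (H1)--(H3). Every ring ray without self-intersections which encloses the core satisfies \eqref{main}. If the ray is direct and the null energy condition holds in $\mathcal E$, then
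\begin{equation}
M\ \ge\ M_\gamma\ \ge\ \frac{b^2}{4}\left(\frac1{D_{SL}}+\frac1{D_{LO}}\right)>0 .
\label{bound}
\end{equation}
\end{result}

The expression on the right is the textbook mass within the Einstein radius \cite{SEF}. For a Schwarzschild lens, its ratio to $M$ tends to one as source and observer recede, so the constant $1/4$ is optimal. No amount of frame-dragging can therefore produce a given ring with less than the standard total mass.

\subsection{Regular galaxies}
Result \ref{res1} still allows the ring mass to be made of gravitational field rather than matter. We now bound this possibility when the core is empty. Integrating \eqref{div} over the region $\mathcal I$ between $\gamma$ and the axis, we find
\begin{equation}
M_\gamma=M_{\rm matter}+\int_{\mathcal I}\left(\frac{\nu_e^2}{4\pi}+\frac{Y^2\chi_\perp^2}{16\pi}\right)N\,dV,\qquad M_{\rm matter}:=\int_{\mathcal I}T(k,k)\,N\,dV .
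\label{inside}
\end{equation}
The term in $\chi_\perp^2$ is an exact counterpart of the effective masses of \cite{RG,RA}.

Let $\epsilon=T(e_0,e_0)$ and $j=-T(e_0,e_3)$ be the energy and momentum densities measured by the ZAMO, and let $P$ be the trace of the stresses. We assume $\epsilon+P\ge0$ and $|j|\le v_*(\epsilon+P)$ for a constant $v_*$. Both conditions hold for any system of particles whose speeds relative to the ZAMO do not exceed $v_*$. In that case, also $\epsilon\le T(k,k)\le(1+v_*^2)\epsilon$, so that $M_{\rm matter}$ is the ordinary mass enclosed by the rays. The field equations for $\nu$ and $\chi$ are (see Appendix \ref{appA})
\begin{align}
\frac{e^{-\mu}}{W}\nabla\cdot(W\nabla\nu)&=4\pi\rho_K,\qquad \rho_K:=\epsilon+P+\frac{Y^2}{8\pi}(\chi_e^2+\chi_\perp^2)\ge0,\label{eqnu}\\
\frac{e^{-\mu}}{W}\nabla\cdot(WY^2\nabla\chi)&=-16\pi Yj .\label{eqchi}
\end{align}
Integration of \eqref{eqnu} over all space gives $M=\int\rho_KN\,dV$. Next, we multiply \eqref{eqnu} by $\nu$ and \eqref{eqchi} by $\chi$, and integrate by parts. The boundary terms vanish by (H2), and we get
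\begin{align}
\frac1{4\pi}\int(\nu_e^2+\nu_\perp^2)\,N\,dV&=-\int\nu\rho_K\,N\,dV\le\Phi_*M,\\
\frac1{16\pi}\int Y^2(\chi_e^2+\chi_\perp^2)\,N\,dV&=\int Y\chi j\,N\,dV\le v_*w_*M .
\end{align}
Here $\Phi_*=\sup|\nu|$ is the depth of the potential and $w_*=\sup|Y\chi|$ is the largest dragging speed. These two integrals dominate the field terms in \eqref{inside}.

\begin{result}\label{res2}
Assume (H1)--(H3) with an empty core, $\epsilon+P\ge0$ and $|j|\le v_*(\epsilon+P)$. Every ring ray without self-intersections satisfies
\begin{equation}
0\le M_\gamma-M_{\rm matter}\le(\Phi_*+v_*w_*)\,M .
\end{equation}
\end{result}

Since $g_{tt}=-N^2(1-Y^2\chi^2)$, we have $w_*\le1$ in the absence of ergoregions. For galactic values, $v_*\sim10^{-3}$ and $\Phi_*\lesssim10^{-5}$, the field therefore supplies at most about $10^{-3}M$, even if the off-diagonal part of the metric is as large as the diagonal one. If the dragging speed is comparable to the stellar speeds, the bound falls to about $10^{-5}M$.

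\subsection{The $(\eta,H)$ lens}
A space-filling model has $M=0$ by \eqref{massless}, and satisfies the null energy condition outside its core. By \eqref{bound}, no direct ring ray can enclose the core. This leaves rays which loop or wind in the strong field near the singularities. In Appendix \ref{appB}, we show that any ring ray enclosing the core would force the existence of a direct one. Together with section \ref{sec:BG}, this gives the following.

\begin{result}\label{res3}
In a space-filling $(\eta,H)$ model, with any function $H$, no ring ray encloses the core. In particular, for all $V_0$, $r_0$ and $R$, no light ray of the exact BG spacetime joins the half-axis $z<-R$ to the half-axis $z>R$.
\end{result}

Thus, a point source directly behind a face-on BG galaxy is not seen at all, at any distance. Nor can an offset source have a counter-image whose ray crosses the axis behind the lens. Differential rotation does not cure this defect.

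In fact, the lens is diverging. For a ray parallel to the axis at $r=b$, \eqref{ray} gives the outward deflection $\alpha_{\rm out}=\int\partial_r\ln n\,dz$ to leading order. We integrate \eqref{div} over $r>b$, with $M=0$, to obtain at the same order
\begin{equation}
\alpha_{\rm out}=\frac4b\int_{r>b}\rho_L\,dV>0 .
\label{diverge}
\end{equation}
For BG and $b\gg R$, \eqref{far} gives $8\pi\rho_L\simeq p^2\left[(r^2+4z^2)|x|^{-8}+\frac92r^4|x|^{-10}\right]$, and hence $\alpha_{\rm out}\simeq153\pi p^2/(256\,b^4)$.

\section{\label{sec:tilt}Deflection Angle and Time Delay for the Inclined BG Lens}
We now let the line of sight form an angle $I$ with the axis, with $s:=\sin I>0$. As in \cite{GCGM}, we work to first order in $V_0$. Ruggiero and Astesiano \cite{RA} computed the deflection by a single dipole at any orientation, and wrote the edge-on deflection as a superposition of dipoles. We carry out the superposition for BG at every inclination.

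In Cartesian components, the unperturbed ray is $\xi_1\mathbf b_1+\xi_2\mathbf b_2+\lambda\mathbf l$, where
\begin{equation}
\mathbf l=(0,s,\cos I),\qquad\mathbf b_1=(1,0,0),\qquad\mathbf b_2=(0,-\cos I,s).
\end{equation}
Prograde rays have $\xi_1>0$. We set $\zeta=(\xi_1+i\xi_2)/s$, and exclude the rays which hit the singular segment, $\zeta\in[-iR,iR]$. By \eqref{BGmetric} and \eqref{BGmu}, the travel time along a path is its Euclidean length plus $\int\tilde\eta\,d\phi$, up to $O(V_0^2)$. Let $\Psi(\boldsymbol\xi)$ be the value of this integral on the unperturbed ray. Integrating the Euler-Lagrange equations of Fermat's principle along the ray, we find that its unit tangent changes by $\boldsymbol\alpha=\partial\Psi/\partial\boldsymbol\xi$.

On the ray, $r^2d\phi=s\xi_1d\lambda$ and $r^2+(z-z')^2=\xi_1^2+(\xi_2-sz')^2+(\lambda-z'\cos I)^2$. We insert \eqref{dipoles} and integrate over $\lambda$ to get
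\begin{equation}
\Psi=\int_{-R}^R\frac{s\,\xi_1\,a(z')\,dz'}{\xi_1^2+(\xi_2-sz')^2}=\mathrm{Re}\,f(\zeta),\qquad f(\zeta):=\int_{-R}^R\frac{a(z')\,dz'}{\zeta-iz'} .
\end{equation}
An integration by parts gives $f'(\zeta)=-i\int a'(z')(\zeta-iz')^{-1}dz'=V_0\Lambda(\zeta)$, where
\begin{equation}
\Lambda(\zeta):=\int_{r_0}^R\frac{2u\,du}{\zeta^2+u^2}=\ln\frac{\zeta^2+R^2}{\zeta^2+r_0^2}.
\label{Lambda}
\end{equation}
Since $f(\infty)=0$, we obtain, with principal branches throughout,
\begin{align}
\alpha_1-i\alpha_2&=\frac{V_0}{\sin I}\,\ln\frac{\zeta^2+R^2}{\zeta^2+r_0^2},\label{alpha}\\
\Psi&=V_0\,\mathrm{Re}\left[\zeta\Lambda(\zeta)-2R\arctan\frac R\zeta+2r_0\arctan\frac{r_0}{\zeta}\right].\label{Psi}
\end{align}
The potential of the inclined lens is thus the edge-on one, shrunk on the sky by the factor $\sin I$. As $I\to0$ at fixed $\boldsymbol\xi$, \eqref{alpha} vanishes and the second-order deflection \eqref{diverge} takes over.

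The observables of \cite{GCGM} correspond to $s=1$ and $\zeta=\pm b$. The bending angle is $V_0\Lambda(b)$. For the delay, we use the radial action $\mathcal S(b)=2\int e^{\mu/2}[1-(b-\tilde\eta)^2/r^2]^{1/2}dr$, taken from the turning point to a large radius, in terms of which the travel time is $\mathcal S-b\,d\mathcal S/db$. Its zeroth-order part is even in $b$. Its first-order part tends to $\Psi(b)$, which is odd. The prograde-retrograde delay, computed numerically in \cite{GCGM}, is therefore
\begin{equation}
\Delta t=2\left(\Psi-b\frac{d\Psi}{db}\right)=-4V_0\left(R\arctan\frac Rb-r_0\arctan\frac{r_0}{b}\right).
\label{delay}
\end{equation}
For the parameters used there ($R=47.87$ kpc, $r_0=0.39$ kpc, $V_0=263.1$ km/s) and $b=1$ Mpc, this is about $-26$ years.

To locate actual images, we use the thin-lens equation \cite{SEF}
\begin{equation}
\mathbf y=\boldsymbol\xi+D\,\boldsymbol\alpha(\boldsymbol\xi),\qquad D^{-1}=D_{SL}^{-1}+D_{LO}^{-1},
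\label{lens}
\end{equation}
where $\mathbf y$ is the source position projected on the lens plane. Since $\boldsymbol\alpha$ is even, as noted in \cite{CN}, the two rays compared in \eqref{delay} are not images of the same source. The delay between two true images is the difference of the values of $\frac12D|\boldsymbol\alpha|^2+\Psi$, which \eqref{alpha} and \eqref{Psi} give explicitly.

Equation \eqref{lens} admits no ring at any inclination. Indeed, $\Psi$ is harmonic off the singular segment and $\boldsymbol\alpha=O(|\boldsymbol\xi|^{-2})$. The flux of $\boldsymbol\alpha$ through a simple closed curve avoiding the segment is therefore zero. On a curve of images, \eqref{lens} would make it equal to $-2/D$ times the enclosed area.

We can also solve the aligned case, $\mathbf y=0$. With $\kappa=DV_0/s^2$, \eqref{lens} becomes $\bar\zeta=-\kappa\Lambda(\zeta)$. Suppose that
\begin{equation}
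\kappa\,\ln\frac{2R^2}{R^2+r_0^2}>R ,
\label{kappa}
\end{equation}
which, for the above parameters, holds at every inclination once $D\ge80$ Mpc. If $|\zeta|<R$, then
\begin{equation}
e^{|\Lambda|}-1\ge|e^\Lambda-1|\ge\frac{R^2-r_0^2}{R^2+r_0^2},
\end{equation}
so that $\kappa|\Lambda|>R$ by \eqref{kappa}, and there is no solution. If $|\zeta|\ge R$, a solution makes $\zeta\Lambda=-|\zeta|^2/\kappa$ real. By \eqref{Lambda},
\begin{equation}
\mathrm{Im}(\zeta\Lambda)=\mathrm{Im}\,\zeta\int_{r_0}^R\frac{2u\,(u^2-|\zeta|^2)}{|\zeta^2+u^2|^2}\,du ,
\end{equation}
and the integral is negative, so $\zeta$ is real. We are left with $\zeta=-q$ and $q=\kappa\Lambda(q)$. This has exactly one root, since $\Lambda$ is positive on the real axis and decreasing for $q>0$. Hence, \emph{an aligned source has exactly one image, on the retrograde side}. For $\kappa\gg R$, it lies at $|\boldsymbol\xi|\simeq(2pD\sin I)^{1/3}$, which is roughly $125\,(\sin I)^{1/3}$ kpc from the centre for $D=1$ Gpc.

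\section{\label{sec:conc}Conclusions and perspectives}
The mass within an Einstein ring is usually inferred from linearised gravity. For a face-on, isolated, stationary and axisymmetric lens, we have shown that this inference survives in full GR. The standard estimate is a lower bound on the total mass, and in a regular galaxy the ring mass differs from the enclosed matter by at most $(\Phi_*+v_*w_*)M$. Dragging does focus light, in line with \cite{RG,RA}. However, when it is generated by the matter of the galaxy itself, it is far too weak to replace DM, in line with \cite{CN}.

Our results also change the diagnosis of BG. The rejection of the model in \cite{GCGM} is confirmed for tilted and face-on lenses, but it cannot be blamed on rigid rotation alone. Every space-filling $(\eta,H)$ model is massless, and none forms a face-on ring around its core.

The exact results require an observer on the axis, while those for inclined lenses are of first order. An analogue of \eqref{main} for an arbitrary line of sight, or in an expanding background, remains to be found. Moreover, Result \ref{res3} does not cover dust solutions which violate (H2) or have negative density at large radii, such as those of \cite{GaW}, nor solutions meant to describe only a portion of a galaxy. Any completion of these to an isolated lens obeying (H1)--(H3) and the null energy condition is, however, subject to \eqref{bound}.

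\appendix
\section{\label{appA}Field equations}
We write \eqref{metric} as $\mathcal G_{ab}dy^ady^b+q_{AB}dx^Adx^B$, with $y^a=(t,\phi)$, $q=e^\mu d\sigma^2$ and $\det\mathcal G=-W^2$, and set $J_A=\mathcal G^{-1}\partial_A\mathcal G$. The standard reduction along two commuting Killing vectors gives $R_{aA}=0$ and
\begin{equation}
R^a{}_b=-\frac{e^{-\mu}}{2W}\,\partial_A\left[W(J_A)^a{}_b\right],\qquad
R_{AB}=Kq_{AB}-(\ln W)_{;AB}-\frac14\mathrm{tr}(J_AJ_B).
\end{equation}
For our metric,
\begin{equation}
(J_A)^t{}_\phi=Y^2\chi_{,A},\qquad (J_A)^t{}_t=2\nu_{,A}-Y^2\chi\chi_{,A},
\end{equation}
\begin{equation}
\frac14\mathrm{tr}(J_AJ_B)=\nu_{,A}\nu_{,B}+\frac{X_{,A}X_{,B}}{X^2}-\frac{Y^2}{2}\chi_{,A}\chi_{,B}.
\end{equation}
The last line yields \eqref{Ree}, and $\mathrm{Ric}(e_0,e_0)=-R^t{}_t-\chi R^t{}_\phi$ yields \eqref{R00}. The Einstein equations $\mathrm{Ric}(e_0,e_0)=4\pi(\epsilon+P)$ and $R^t{}_\phi=8\pi Yj$ then give \eqref{eqnu} and \eqref{eqchi}.

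\section{\label{appB}Reduction to direct ring rays}
Suppose that a space-filling model has a ring ray $\gamma$, of any shape, which encloses the core. We construct a direct ring ray enclosing the core, using $\gamma$ as a barrier for the fastest path between two distant points of the axis.

\emph{Existence of a fastest path.} By (H1), the axis is a geodesic of $n^2d\sigma^2$. By uniqueness of geodesics, $\gamma$ meets the axis transversally, and crosses itself transversally and finitely many times. We regard $\mathcal E$ as the completion of its interior for the optical path distance. Its boundary consists of two half-axes and finitely many arcs of $\gamma$, which meet at interior angles smaller than $\pi$. Thus, $\mathcal E$ is locally convex. Moreover, $n$ and $N$ are bounded above and away from zero on it. For large $Z$, there is therefore a shortest path $\gamma_Z$ in $\mathcal E$ from $(0,-Z)$ to $(0,Z)$, and it is a geodesic.

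A geodesic in $\mathcal E$ cannot pass through a corner. If $\gamma_Z$ touched a boundary arc between its endpoints, it would follow that arc into a corner, because its endpoints lie on different arcs. Hence, $\gamma_Z$ is a ring ray lying in the interior of $\mathcal E$, apart from its endpoints. It encloses $\gamma$, and so the core.

\emph{The path escapes to infinity with $Z$.} Fix $L$ so large that $\gamma$ lies in $|x|<L$ and $\rho>0$ for $|x|\ge L$. Suppose that $\gamma_Z$ enters $|x|\le L$ for arbitrarily large $Z$. We lift it to a null geodesic of zero angular momentum and unit energy, with tangent $\ell$. Its affine parameter obeys $d\lambda=N^2n\,d\sigma$, and
\begin{equation}
\mathrm{Ric}(\ell,\ell)=8\pi\rho\,(u\cdot\ell)^2\ge8\pi\rho/N^2\ge0 .
\end{equation}
We put $\lambda=0$ at a point with $|x|=L+1$. The density has a positive minimum on $L\le|x|\le L+2$, and the ray extends beyond $|\lambda|=c_1Z$ in both directions, for some $c_1>0$ independent of $Z$. For $h=1-|\lambda|/(c_1Z)$, we thus have
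\begin{equation}
\int_{-c_1Z}^{c_1Z}\left[2\dot h^2-\mathrm{Ric}(\ell,\ell)\,h^2\right]d\lambda\le\frac{4}{c_1Z}-c_2 ,
\end{equation}
with $c_2>0$ independent of $Z$. This is negative for large $Z$.

The integral is the sum of the index forms of $hE_1$ and $hE_2$, where $E_1,E_2$ are parallel orthonormal vectors orthogonal to $\ell$. The segment therefore contains an interior point conjugate to its initial point, and can be deformed into arbitrarily close timelike curves with the same endpoints \cite[Prop.~4.5.12]{HE}. By \eqref{metric}, such curves have $n\,d\sigma<dt$, whereas $n\,d\sigma=dt$ on the ray. Their projections lie in $\mathcal E$ and shorten $\gamma_Z$, a contradiction. Hence, $\gamma_Z$ lies in $|x|>L$ for large $Z$.

\emph{The path is direct.} By (H2), $|\nabla\ln n|\le C/|x|^2$ at large $|x|$, and we may take $L>3C$. Along $\gamma_Z$, \eqref{ray} gives $d^2|x|^2/d\sigma^2\ge2-2C/L\ge1$. Thus, $|x|^2\ge L^2+(\sigma-\sigma_0)^2/2$, where $\sigma_0$ marks the closest approach to the origin, and
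\begin{equation}
\int_{\gamma_Z}|d\theta|\le\int_{-\infty}^{\infty}\frac{C\,d\sigma}{L^2+\sigma^2/2}=\frac{\sqrt2\,\pi C}{L}<\frac\pi2 .
\end{equation}
The tangent is vertical where $r$ is largest, so $dz/d\sigma$ has a constant sign, which must be positive. Therefore, $\gamma_Z$ is a graph over the axis with $|\theta|<\pi/2$. Since $W=r$, we have $\vartheta=\theta$, and $\gamma_Z$ is direct.

\section{\label{appC}A check on the Schwarzschild lens}
As a test of the nonlinear terms in \eqref{main}, we expand it to second order for a Schwarzschild lens in Weyl coordinates. We take a symmetric ring ray with largest radius $b\gg M$ and bending angle $\alpha$. Since $\nu\simeq-M/|x|$,
\begin{equation}
4\int_{\mathcal E}\rho_LN\,dV\simeq2M^2\int_b^\infty r\,dr\int_{-\infty}^{\infty}\frac{z^2\,dz}{|x|^6}=\frac{\pi M^2}{4b}.
\end{equation}
To first order, the ray has $|d\vartheta|=2Mb\,(b^2+z^2)^{-3/2}dz$ and $b-r=(2M/b)(\sqrt{b^2+z^2}-b)$. Hence,
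\begin{equation}
4M_\gamma=\int_\gamma r\,|d\vartheta|\simeq b\,\alpha-\frac{4(\pi-2)M^2}{b}.
\end{equation}
The impact parameter is $b_\infty\simeq b+2M$, so that \eqref{main} gives $\alpha\simeq4M/b_\infty+15\pi M^2/(4b_\infty^2)$. This is the known second-order deflection \cite{FF}.

\begin{thebibliography}{99}
\bibitem{Ciotti} L. Ciotti, Astrophys. J. \textbf{936}, 180 (2022).
\bibitem{CT} F. I. Cooperstock and S. Tieu, Int. J. Mod. Phys. A \textbf{22}, 2293 (2007).
\bibitem{BG} H. Balasin and D. Grumiller, Int. J. Mod. Phys. D \textbf{17}, 475 (2008).
\bibitem{ACGR} D. Astesiano, S. L. Cacciatori, V. Gorini and F. Re, Eur. Phys. J. C \textbf{82}, 554 (2022).
\bibitem{Crosta} M. Crosta, M. Giammaria, M. G. Lattanzi and E. Poggio, Mon. Not. R. Astron. Soc. \textbf{496}, 2107 (2020).
\bibitem{Winicour} J. Winicour, J. Math. Phys. \textbf{16}, 1806 (1975).
\bibitem{GCGM} M. Galoppo, S. L. Cacciatori, V. Gorini and M. Mazza, \emph{Equatorial Lensing in the Balasin-Grumiller Galaxy Model}, arXiv:2212.10290.
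\bibitem{CNFS} L. F. O. Costa, J. Nat\'ario, F. Frutos-Alfaro and M. Soffel, Phys. Rev. D \textbf{108}, 044056 (2023).
\bibitem{CN} L. F. O. Costa and J. Nat\'ario, Phys. Rev. D \textbf{110}, 064056 (2024); see also arXiv:2510.07403.
\bibitem{RG} F. Re and M. Galoppo, arXiv:2403.03227.
\bibitem{RA} M. L. Ruggiero and D. Astesiano, arXiv:2506.17192.
\bibitem{FSC} M. Fontana, F. Scali and S. L. Cacciatori, arXiv:2412.13048.
\bibitem{GW} G. W. Gibbons and M. C. Werner, Class. Quantum Grav. \textbf{25}, 235009 (2008).
\bibitem{Brill} D. R. Brill, Ann. Phys. \textbf{7}, 466 (1959).
\bibitem{BKKS} H. L. Bray, D. P. Kazaras, M. A. Khuri and D. L. Stern, J. Geom. Anal. \textbf{32}, 184 (2022).
\bibitem{PSW} R. Penrose, R. D. Sorkin and E. Woolgar, arXiv:gr-qc/9301015.
\bibitem{Bonnor} W. B. Bonnor, J. Phys. A \textbf{10}, 1673 (1977).
\bibitem{BJK1} \L. Bratek, J. Ja\l ocha and M. Kutschera, arXiv:astro-ph/0603791.
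\bibitem{BJK2} \L. Bratek, J. Ja\l ocha and M. Kutschera, arXiv:gr-qc/0604098.
\bibitem{SEF} P. Schneider, J. Ehlers and E. E. Falco, \emph{Gravitational Lenses} (Springer, 1992).
\bibitem{GaW} M. Galoppo and D. L. Wiltshire, arXiv:2406.14157.
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{FF} E. Fischbach and B. S. Freeman, Phys. Rev. D \textbf{22}, 2950 (1980).
\end{thebibliography}

\end{document}
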